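# Einstein Metrics on Links of Invertible Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine which links of invertible polynomials are Sasakian-Einstein, in every odd dimension greater than three. The criterion is a system of linear inequalities, one for each monomial. The only polynomials left undecided are certain sums of a cubic form and squares. When the criterion fails we compute the stability threshold exactly. We illustrate both outcomes with families of rational homology 7-spheres.

## Introduction

Links of weighted homogeneous singularities are the main source of Einstein metrics on spheres and rational homology spheres. Let $f$ have an isolated singularity in $\mathbb C^{n+1}$, with weights $w_0,\dots,w_n$, degree $d$ and index $I=\sum w_i-d$. We call its link $L_f$ *Sasakian-Einstein* if the natural Sasakian structure can be deformed to an Einstein one, keeping the transverse holomorphic structure and, up to scale, the Reeb field. This requires $I>0$.

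The basic problem is to decide which links have this property. The rational homology 7-spheres of Boyer, Galicki and Nakamaye [BGN] come from the estimate of Johnson and Kollár [JK], which asks roughly that $Id$ be smaller than the product of the two smallest weights. In the other direction, the Lichnerowicz obstruction [GMSY] applies once $I>nw_{\min}$. These two bounds are very far apart.

For Brieskorn-Pham polynomials, Liu, Sano and Tasin [LST] closed the gap, after work in [BGK, GK] and using Fujita's theorem on hyperplane arrangements [Fu1]. The answer there is $0<I<nw_{\min}$. Collins and Székelyhidi [CS] settled three families in dimension five that have a two-torus of symmetries. In general the Lichnerowicz obstruction is not the only one [KW, CFST]. Recent existence results concern small index [ST, CFST, CL] or particular families [JKPW].

The standard examples in this subject are *invertible* polynomials (see for instance [CGL, CL, JKPW]). By [KS] these are sums, in disjoint sets of variables, of *atoms* of two kinds, chains and loops:
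$$z_1^{a_1}z_2+\cdots+z_{\ell-1}^{a_{\ell-1}}z_\ell+z_\ell^{a_\ell}\quad(\ell\ge1),\qquad z_1^{a_1}z_2+\cdots+z_\ell^{a_\ell}z_1\quad(\ell\ge2).$$
As usual we take all $a_i\ge2$. Write $f=t_0+\cdots+t_n$, where $t_i$ is $z_i^{a_i}$ or $z_i^{a_i}z_j$. In the second case we put $j=i^+$ and $i=j^-$. Our main result is

**Theorem A:** *Let $f$ be an invertible polynomial in $n+1\ge4$ variables such that*
$$3w_{\min}<d\quad\text{or}\quad 4I\le nd.\tag{$*$}$$
*Let $\nu_0,\dots,\nu_n$ be the solution of the linear system*
$$a_i\nu_i+\nu_{i^-}=1-\frac{I}{nw_i},\qquad i=0,\dots,n,$$
*where $\nu_{i^-}=0$ if $i^-$ is undefined. Then $L_f$ is Sasakian-Einstein if and only if $I>0$ and every $\nu_i>0$.*

For Brieskorn-Pham polynomials this is the condition of [LST]. Hypothesis $(*)$ can fail only if every weight is $d/2$ or $d/3$, so that $f$ is a cubic form plus squares. When it fails we prove necessity but not sufficiency.

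The method also measures how far a link is from being Einstein. Put $q_i=w_i/d$ and $\kappa=I/(nd)$. Call a pair $(\tau,\nu)$, with $\tau\ge0$ and $\nu\in\mathbb R^{n+1}_{\ge0}$, *admissible* if
$$\sum_i\nu_i=1-\tau\qquad\text{and}\qquad a_i\nu_i+\nu_{i^-}\le 1-\tau/q_i\quad\text{for all }i.$$

**Theorem B:** *Let $f$ be as in Theorem A with $I>0$, and let $\tau_0$ be the largest $\tau$ in an admissible pair. The stability threshold $\delta$ of the Fano orbifold $L_f/S^1$ satisfies*
$$\min\{\delta,1\}=\tau_0/\kappa .$$
*In particular the orbifold is K-semistable if and only if the numbers $\nu_i$ of Theorem A are nonnegative.*

The proof starts from the map $(t_0:\cdots:t_n)$ to a hyperplane, which was used in [Ko, GK, LST]. For Brieskorn-Pham polynomials it is a finite cover, and Fujita's theorem applies. For chains and loops it is only a rational map, so we estimate all valuations directly. We retract a valuation to a monomial one and bound the error by the barycenter of an Okounkov body. Barycenter estimates of this kind are due to Abban and Zhuang [AZ1, AZ2]; see also [CFST]. The new points are a choice of flag that gives a bound independent of the dimension, and the treatment of monomial valuations for which the initial form of $f$ has a monomial factor.

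## 2. The Sasakian Geometry of Links of Invertible Polynomials

Assume from now on that $I>0$. We divide all degrees by $d$, so that $f$ has degree $1$, $z_i$ has degree $q_i$, and $\sum q_i=1+n\kappa$. Put $r=n-1$, $R=\mathbb C[z]/(f)$ and $X=\operatorname{Proj}R$. With its branch divisor $\Delta$, the variety $X$ is a log Fano pair of dimension $r$, and $-(K_X+\Delta)$ has degree $n\kappa$.

Let $v$ be a divisorial valuation of $X$. We write $A(v)$ for its log discrepancy with respect to $(X,\Delta)$, and $v(s)$ for the order of vanishing of a homogeneous $s\in R$. Let $S(v)$ be the limit, as $m\to\infty$, of the mean of $v(s)/m$ over a basis of the degree $m$ part that is compatible with $v$. We use the same definition for filtrations. Then [BJ]
$$\beta(v)=A(v)-n\kappa S(v),\qquad \delta=\inf_v\frac{A(v)}{n\kappa S(v)}.$$
We shall use the following known results.

**Theorem 2.1:** *Let $G$ be a finite group acting on $(X,\Delta)$.*

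1. *$L_f$ is Sasakian-Einstein if and only if $(X,\Delta)$ is K-polystable* ([CS]; see [LST, §2.3]).
2. *$(X,\Delta)$ is K-semistable if and only if $\beta(v)\ge0$ for all $v$* [Fu2, Li].
3. *If $\beta(v)>0$ for all $G$-invariant $v$, then $(X,\Delta)$ is K-polystable. If $\delta<1$, then $\delta$ is the infimum over $G$-invariant $v$* [Zh, Corollary 4.14 and Theorem 1.2].
4. *If $(X,\Delta)$ is K-polystable and $\beta(v)=0$, then $v$ is induced by a one-parameter group of automorphisms of $(X,\Delta)$* [BX, Theorem 4.1].

Let $E$ be the exponent matrix, with rows $E_i$, so that $t_i=z^{E_i}$. It is invertible and $Eq=(1,\dots,1)$. Given $\tau$ and $\nu$, put
$$\sigma_k=1-\tau/q_k-a_k\nu_k-\nu_{k^-}.$$
Since $a_k\nu_k+\nu_{k^-}=\sum_i\nu_iE_{ik}$, we have
$$\sum_kq_k\sigma_k=n(\kappa-\tau)+\Bigl(1-\tau-\sum_i\nu_i\Bigr).\tag{2.2}$$
Hence an admissible pair has $\tau\le\kappa$. Equality holds exactly when $\nu$ is the solution in Theorem A and is nonnegative. Admissible pairs with $\tau=0$ exist: the solution of $a_k\nu_k+\nu_{k^-}=1$ is positive with sum $1+n\kappa$, and can be rescaled.

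**Lemma 2.3:** *An admissible pair has $\tau\le q_i$ for all $i$. Under $(*)$ it has $\tau\le\frac14$.*

**Proof:** The first claim is immediate. If $4I\le nd$ then $\tau\le\kappa\le\frac14$. Now suppose that all $q_i>\frac14$. Then $a_i=2$ whenever $i^+$ is defined. The last exponent of a chain is $3$, unless the chain is a single square. So all $q_i\in\{\frac12,\frac13\}$. Thus $3w_{\min}<d$ forces some $q_i\le\frac14$. ∎

Call $f$ *reduced* if no chain of length at least two ends in a square, and every loop of length two has exponents $3\le a\le b$ with $b\ge4$.

**Lemma 2.4:** *A homogeneous change of coordinates takes $f$ to a reduced invertible polynomial $f'$. Each admissible pair $(\tau,\nu)$ for $f$ gives an admissible pair $(\tau,\nu')$ for $f'$, with $\nu'>0$ if $\nu>0$.*

**Proof:** Completing a square, or making a linear substitution, and then rescaling gives
$$x^ay+y^2\ \leadsto\ x^{2a}+y^2,\qquad x^2y+xy^b\ \leadsto\ x^2y+y^{2b-1},\qquad x^3y+xy^3\ \leadsto\ x^4+y^4 .$$
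In each case the old exponent vectors are convex combinations of the new ones, and each new one occurs. So $\sum\nu_iE_i$ can be rewritten as $\sum\nu_i'E_i'$. ∎

## 3. Valuations and the Obstruction

Let $G$ be the finite group of diagonal matrices fixing every $t_i$. The ring $\mathbb C[z]^G$ is spanned by the Laurent monomials $t^\alpha=z^{\alpha E}$ with $\alpha\in\mathbb Z^{n+1}$ and $\alpha E\ge0$. Let $V=R^G=\bigoplus_{m\ge0}V_m$. Counting lattice points gives
$$\dim V_m\sim D\,\frac{m^r}{r!},\qquad D=\frac1{|\det E|\prod q_k}.\tag{3.1}$$
The field $\mathbb C(X)^G$ is the function field of $\Pi=\{\sum t_i=0\}\subset\mathbb P^n$. The hyperplanes $H_i=\{t_i=0\}$ of $\Pi$ have simple normal crossings.

To a divisorial valuation $v$ of $X$ we attach
$$u_k=v(z_k),\quad c=\min_iv(t_i),\quad \gamma_i=v(t_i)-c,\quad J=\{i:\gamma_i=0\},\quad f_J=\sum_{i\in J}t_i .$$
Then $|J|\ge2$. The vector $\gamma$ determines $u$ and $c$, because $\min u_k=0$. Let $\theta(v)\ge0$ be the log discrepancy of $v|_{\mathbb C(\Pi)}$ with respect to $(\Pi,\sum H_i)$.

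Conversely, take any integral $\gamma\ge0$ with at least two zero entries. It defines a monomial valuation $v_\gamma$ of $\Pi$ with $v_\gamma(H_i)=\gamma_i$ and $\theta=0$. We regard $v_\gamma$ as a valuation on $V$ by setting $v_\gamma(t_i)=\gamma_i+c$, and we compute $S(v_\gamma)$ on $V$.

**Lemma 3.2:** *Put $S_0(\gamma)=\frac1n\bigl(\sum u_k/q_k-c\bigr)$. Then*
$$A(v)=\sum u_k-c+\theta(v)\qquad\text{and}\qquad S(v)\ge S_0(\gamma).$$
*If $v$ is $G$-invariant, then $S(v)$ can be computed on $V$.*

**Proof:** The canonical module of $R$ is generated by
$$\Omega=\operatorname{Res}\frac{dz_0\wedge\cdots\wedge dz_n}{f}=\text{const}\cdot z_0\cdots z_n\,\Omega_0,\qquad \Omega_0=\operatorname{Res}\frac{\bigwedge d\log t_i}{\sum t_i}.$$
Pull $v$ back to the cone over $X$. Then $A(v)$ is the logarithmic order of $\Omega$. For $i\in J$ we have $t_i\Omega_0=\pm\eta\wedge d\log t_i$, where $\eta$ generates $K_\Pi+\sum H_k$ away from $H_i$. So $\Omega_0$ has logarithmic order $\theta(v)-c$, which gives the formula for $A$.

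The weights $u$ define a filtration of $R$ that is dominated by $v$. Its associated graded ring is $\mathbb C[z]/(f_J)$, where $f_J$ has degree $1$ and weight $c$. The Hilbert series shows that its mean is $S_0(\gamma)$, both on $R$ and on $V$.

Finally, an invariant $v$ is compatible with the decomposition of $R$ into $G$-eigenspaces. Each nonzero eigenspace contains a multiple of $V$, and is carried into $V$ by multiplication by a fixed element. So all of them have the same asymptotic mean. ∎

For any $\tau$ and any real $\nu$ with $\sum\nu_i=1-\tau$, the lemma gives
$$A(v)-n\tau S_0(\gamma)=\sum_k\sigma_ku_k+\sum_i\nu_i\gamma_i+\theta(v).\tag{3.3}$$

**Proposition 3.4:** *Let $\nu$ be as in Theorem A. Without assuming $(*)$, the following hold.*

1. *If $(X,\Delta)$ is K-polystable, then every $\nu_i>0$.*
2. *If $\tau_0<\kappa$, then $\delta\le\tau_0/\kappa$.*

**Proof:** (1) Let $\gamma$ be the $i$-th unit vector, so that $f_J=f-t_i$. This polynomial has at least three terms, and no variable divides it. Its zero set in the torus is the preimage of a hyperplane under an isogeny. The preimage is connected, because the meridians of the divisors $t_k=0$ in the hyperplane, together with the scaling circle, generate the fundamental group of the torus. So $f_J$ is irreducible.

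The filtration by $u$ is therefore a valuation $v$. It extends $v_\gamma$, and $S(v)=S_0(\gamma)$. Taking $\tau=\kappa$ in (3.3) gives $\beta(v)=\nu_i$, so $\nu_i\ge0$.

If $\nu_i=0$, then $v$ comes from a one-parameter group by Theorem 2.1(4). After a finite cover this group acts on $R$, and hence $R\cong\operatorname{gr}_vR=\mathbb C[z]/(f-t_i)$. This is impossible, since $f-t_i$ is singular along the $z_i$-axis.

(2) Let $\tau_0<\tau\le\kappa$. By linear programming duality, the function
$$\Phi(u)=\sum_k(1-\tau/q_k)u_k-(1-\tau)\min_i\langle E_i,u\rangle$$
is negative somewhere on the orthant $u\ge0$. Subdivide the orthant into the cones on which the minimum is linear. Then $\Phi$ is negative on an extremal ray of one of these cones.

On such a ray the minimum is attained at least twice. Indeed, otherwise the ray would be a coordinate axis, and there the minimum $0$ is attained at least $n-1$ times.

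Since $\Phi(q)=n(\kappa-\tau)\ge0$, we may subtract a multiple of $q$ and assume that $\min u_k=0$. This keeps $\Phi(u)<0$. Any extension $v$ of the corresponding $v_\gamma$ then has $A(v)-n\tau S(v)\le\Phi(u)<0$. Hence $\delta<\tau/\kappa$. ∎

## 4. Reduction to Monomial Valuations

In this section and the next, $f$ is reduced and $(\tau,\nu)$ is admissible with $0<\tau\le\frac14$. Fix a $G$-invariant divisorial valuation $v$, scaled to be integral on $\mathbb C(\Pi)$. We write $\operatorname{Vol}$ for $k!$ times Euclidean volume in dimension $k$.

Let $\Pi_J$ be the hypersurface $f_J=0$ in the torus of $\mathbb P^n$. Choose distinct $i_0,j_0\in J$. The $r$ functions $t_k/t_{j_0}$ with $k\ne i_0,j_0$ are coordinates on both $\Pi$ and $\Pi_J$, and $v_\gamma$ is monomial in them. So the $v_\gamma$-initial form $\operatorname{in}(s)$ of $s\in V_m$ is a homogeneous function on $\Pi_J$. These forms span a graded algebra $\bar V$ with $\dim\bar V_m=\dim V_m$. It contains the restriction to $\Pi_J$ of every element of $\mathbb C[z]^G$.

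Take local coordinates $y_1,\dots,y_r$ at a point $p\in\Pi_J$, and let $\operatorname{ord}$ denote the lexicographically least exponent. This gives an Okounkov body $P\subset\mathbb R^r_{\ge0}$ for $\bar V$ [LM, KK]. We have $\operatorname{Vol}P=D$, and the mean of $\operatorname{ord}/m$ on $\bar V_m$ converges to the barycenter $(\bar x_1,\dots,\bar x_r)$ of $P$.

**Proposition 4.1:** *There is a point $p\in\Pi_J$ such that, for all local coordinates at $p$,*
$$S(v)\le S(v_\gamma)+\theta(v)\max_k\bar x_k .$$

**Proof:** Let $\mathcal G^\mu\bar V_m$ be spanned by the forms $\operatorname{in}(s)$ with $v(s)\ge v_\gamma(s)+\mu$. This is a multiplicative filtration. We claim that there is a point $p$ such that
$$\operatorname{lct}_p(\psi)\le\theta(v)/\mu\qquad\text{for all }\mu>0\text{ and }0\ne\psi\in\mathcal G^\mu\bar V_m.\tag{4.2}$$
If $\gamma=0$, take any point of the center of $v$ in $\Pi_J$.

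If $\gamma\ne0$, use the coordinates above to form the toric variety $\mathbb A^1\times(\mathbb C^*)^{r-1}$ of the ray through $\gamma$. Remove the zeros of $t_{i_0}/t_{j_0}$ and call the result $\Pi'$. Let $F=\{x=0\}$ be its toric boundary. The center of $v$ on $\Pi'$ lies in $F$, and $\theta(v)$ is the log discrepancy of $v$ for $(\Pi',F)$. There is a smooth surjection $\Pi_J\to F$, the quotient by the one-parameter group of $\gamma$. Let $p$ lie over a closed point $p'$ of the center.

Write $\psi$ as a sum of forms $\operatorname{in}(s)$ with $v(s)-v_\gamma(s)\ge\mu$. Divide each $s$ by $t_{j_0}^m$, and then by the power of $x$ that makes its order along $F$ zero. The resulting functions generate an ideal $\mathfrak a$ with $v(\mathfrak a)\ge\mu$. By inversion of adjunction [KM], $\operatorname{lct}_{p'}(F,\mathfrak a|_F)\le\theta(v)/\mu$. The pull-back of $\mathfrak a|_F$ to $\Pi_J$ contains $\psi/t_{j_0}^m$. This proves (4.2).

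Now let $M=\dim V_m$. Choose a basis $\psi_1,\dots,\psi_M$ of $\bar V_m$ compatible with both $\mathcal G$ and $\operatorname{ord}$, and let $\mu$ be the sum of its $\mathcal G$-orders. Compare it with the initial forms of a basis of $V_m$ compatible with both $v$ and $v_\gamma$. This shows that
$$\mu\ge mM\bigl(S(v)-S(v_\gamma)+o(1)\bigr).$$
The product $\psi=\prod\psi_j$ lies in $\mathcal G^\mu$, and $\operatorname{ord}\psi=mM(\bar x+o(1))$. Degenerating $\psi$ to its leading monomial and using semicontinuity, we get
$$1/\operatorname{lct}_p(\psi)\le mM\bigl(\max_k\bar x_k+o(1)\bigr).$$
Together with (4.2) this proves the proposition. ∎

To choose coordinates we build a tree on the vertices $0,\dots,n$. Call a loop *long* if it has length at least three. Within each atom join $i$ to $i^+$, with two provisos:

- a loop of length two gets a single edge;
- in each long loop we omit one edge $\{i,i^+\}$ for which $q_{i^+}$ is least.

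Then connect the atoms by further *linking edges* to obtain a tree with $n$ edges.

For an edge $\varepsilon=\{i,j\}$, let $\lambda_\varepsilon$ be the degree of $t_i/\gcd(t_i,t_j)$. It equals $1$ for a linking edge, $1-q_i-q_j$ in a loop of length two, and $1-q_{i^+}$ otherwise.

The constant in (3.1) is a product $D=\prod D_B$ over the atoms $B$. Put $\rho_B=D_B\prod_{\varepsilon\subset B}\lambda_\varepsilon$. From $a_iq_i=1-q_{i^+}$ we find that $\rho_B=1$ for chains and for loops of length two. For a long loop of length $\ell$ with least weight $q'$,
$$\rho_B^{-1}=(1-q')\Bigl(1-\frac{(-1)^\ell}{\prod_{i\in B}a_i}\Bigr).$$

**Lemma 4.3:** *Let $\lambda$ be one of the $\lambda_\varepsilon$, or let $\lambda=1-q_j$ with $j$ in a long loop. Then $\lambda\ge\frac12$ and $\tau/\lambda\le\frac25$. For an edge $\varepsilon$ of a long loop $B$ we have $\rho_B/\lambda_\varepsilon\le\frac{12}5$.*

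**Proof:** The case $\lambda=1$ is clear. Suppose that $j^-$ is defined. Then $q_j\le(1-q_{j^+})/2$ if $j^+$ is defined, and $q_j\le\frac13$ otherwise, since $f$ is reduced. In both cases $q_j\le(1-\tau)/2$. Hence $\tau/(1-q_j)\le2\tau/(1+\tau)\le\frac25$.

In a loop of length two with exponents $a\le b$, the smaller weight is $(a-1)/(ab-1)$. Also $\lambda=(a-1)(b-1)/(ab-1)\ge\frac6{11}$. So $\tau/\lambda\le1/(b-1)\le\frac13$.

For the last claim write $\lambda_\varepsilon=1-q_j$. Comparing $q'$ with the weights of $j^-$ and $j^+$ gives $q'\le(1-q_j)/2$ and $q'\le1-2q_j$. Use the first bound if $q_j\le\frac13$ and the second otherwise. This gives $(1-q_j)(1-q')\ge\frac49$. The remaining factor of $\rho_B^{-1}$ is at least $\frac{15}{16}$. ∎

**Proposition 4.4:** *At every point $p\in\Pi_J$ there are local coordinates for which $n\tau\bar x_k\le\frac{24}{25}$ for all $k$.*

**Proof:** For each edge $\varepsilon=\{i,j\}$ put $y_\varepsilon=t_i/t_j-(t_i/t_j)(p)$. These $n$ functions are coordinates on the torus of $\mathbb P^n$.

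Removing an edge $\varepsilon_0$ splits the tree into two sides. The other $r$ functions are local coordinates on $\Pi_J$ at $p$ provided that the sum of the $t_i(p)$, over the $i\in J$ on one side, is nonzero. Such an edge exists, since otherwise $t_i(p)=0$ for all $i\in J$. If $f_{J\cap B}(p)\ne0$ for some atom $B$, the same argument lets us take $\varepsilon_0$ to be a linking edge, and we do so. If $\varepsilon_0$ lies in a long loop $B_0$, we put the coordinates from $B_0$ last.

The body $P$ contains the following convex sets. Each contains the origin and lies in a coordinate subspace.

**(i)** For each $\varepsilon=\{i,j\}\ne\varepsilon_0$, it contains the segment of length $1/\lambda_\varepsilon$ on the $\varepsilon$-axis. Indeed, $t_jy_\varepsilon/\gcd(t_i,t_j)$ is a polynomial of degree $\lambda_\varepsilon$, and a power of it is $G$-invariant.

**(ii)** For each long loop $B$ not containing $\varepsilon_0$, it contains the Okounkov body of the invariant polynomials in the variables of $B$. This body has $\operatorname{Vol}=D_B$.

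**(iii)** If $\varepsilon_0$ lies in a long loop $B_0$, it contains a body of $\operatorname{Vol}=eD_{B_0}$ in the coordinates from $B_0$. Here $e$ is the degree of $f_{J\cap B_0}$ with its monomial factor removed, so $e=1$ or $e=1-q_j$ for some $j\in B_0$.

To see (iii), note that in this case every $f_{J\cap B}$ vanishes at $p$. So on the locus where the earlier coordinates vanish, the equation of $\Pi_J$ becomes $f_{J\cap B_0}=0$. The invariant polynomials in the variables of $B_0$ restrict to this hypersurface with volume $eD_{B_0}$.

By Lemma A.1 of the Appendix,
$$n\bar x_k\le D/\operatorname{Vol}(P\cap\{x_k=0\}).$$
We bound the denominator by a convex hull of the sets above, whose volume is the product of their volumes. For each long loop not containing the edge $k$ we use (ii) or (iii). For all other edges except $k$ and $\varepsilon_0$ we use (i).

Put $\lambda_0=\lambda_{\varepsilon_0}$ if $\varepsilon_0$ is not in a long loop, and $\lambda_0=e$ if it is. We obtain
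$$n\bar x_k\le\begin{cases}\dfrac1{\lambda_k\lambda_0}&\text{if $k$ is in no long loop,}\\[2mm] \dfrac{\rho_B}{\lambda_k\lambda_0}&\text{if $k$ is in a long loop $B$ not containing }\varepsilon_0,\\[2mm] \dfrac{\rho_{B_0}}{\lambda_{\varepsilon_0}\lambda_k}&\text{if $k$ and $\varepsilon_0$ are in the same long loop }B_0.\end{cases}$$
In every case Lemma 4.3 gives $n\tau\bar x_k\le\frac{12}5\cdot\frac25$. ∎

## 5. The Monomial Valuations

It remains to compare $S(v_\gamma)$ with $S_0(\gamma)$. They can differ when $f_J$ has a monomial factor, because the filtration by $u$ is then no longer a valuation.

**Proposition 5.1:** *We have*
$$n\tau\bigl(S(v_\gamma)-S_0(\gamma)\bigr)\le\sum_k\nu_k\gamma_k .$$
*The inequality is strict if $\nu>0$ and $\gamma\ne0$.*

**Proof:** Suppose first that no variable divides $f_J$. Then $\bar V$ contains $(\mathbb C[z]/(f_J))^G$, and the two algebras have the same Hilbert function. So they are equal, $S(v_\gamma)=S_0(\gamma)$, and the claim is clear.

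A variable divides at most two monomials of $f$. The only other case is therefore $J=\{i,j\}$ with $j=i^+$. Let $e$ be the degree of $g=(t_i+t_j)/\gcd(t_i,t_j)$. Choose $l\notin J$ with $\gamma_l$ least. The difference $S(v_\gamma)-S_0(\gamma)$ does not depend on the normalization, so we give $t_k$ the weight $\gamma_k$.

*Step 1: comparison of two bodies.* Use the local coordinates $y_k=t_k/t_j$, for $k\notin J$, at the point $\bigcap_{k\notin J}H_k$ of $\Pi$. Order them with $y_l$ last. Let $Q$ be the Okounkov body of $V$ for these coordinates, and let $\bar x$ be its barycenter. We have $v_\gamma(s)\le\langle\operatorname{ord}s,\gamma\rangle$ for every $s$. A basis compatible with both valuations then shows that
$$S(v_\gamma)\le\langle\bar x,\gamma\rangle .$$

The ring $U_0=(\mathbb C[z]/(t_i+t_j))^G$ is graded by the exponents $(\alpha_k)_{k\notin J}$ of the monomials $t^\alpha$. If $\bar x^0$ is its limiting mean exponent, then $S_0(\gamma)=\langle\bar x^0,\gamma\rangle$.

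The quotient of $U_0$ obtained by setting $g=0$ has a basis of monomials. Their normalized exponents equidistribute in a polytope $Q_1\subset Q$ with $\operatorname{Vol}Q_1=eD$.

Now take initial forms on $V$ with respect to all the coordinates except $y_l$. No variable divides $t_i+t_j+t_l$. So, as in the first paragraph, the resulting algebra is
$$U=\bigl(\mathbb C[z]/(t_i+t_j+t_l)\bigr)^G.$$
The rings $U$ and $U_0$ have the same Hilbert function for the grading by the degree and the $\alpha_k$ with $k\notin J\cup\{l\}$. Hence $\bar x_k=\bar x^0_k$ for $k\ne l$.

Every homogeneous element of $U$ is a combination of monomials of its own multidegree. Therefore $Q\subset Q_1+\mathbb R_{\ge0}\mathbf e_l$. Let the graph of $\varphi$ be the common lower boundary of $Q$ and $Q_1$ in the direction $\mathbf e_l$.

The function $\varphi$ depends only on the coordinates other than $x_l$, so it has the same mean for $U$ and for $U_0$. Moreover $x_l-\varphi\ge0$ on all normalized exponents of $U_0$, and these include the exponents counted by $Q_1$. It follows that
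$$\bar x_l-\bar x_l^0\le\frac1{\operatorname{vol}Q}\Bigl(\int_Q(x_l-\varphi)-\int_{Q_1}(x_l-\varphi)\Bigr).$$

In terms of exponents of $z$, the polytope $Q_1$ is the projection of the simplex $\{m\ge0:\sum q_km_k=1\}$ along $E_i-E_j$. This vector has exactly one positive entry, the $i$-th. So $Q_1$ is a simplex, which we identify with the facet $m_i=0$. Let $h$ be its longest chord in the direction $\mathbf e_l$. Lemma A.2 now gives
$$n\bigl(S(v_\gamma)-S_0(\gamma)\bigr)\le\Theta\,\gamma_l,\qquad\Theta=h\Bigl(\frac1e-e\Bigr).\tag{5.2}$$

*Step 2: the numerical inequality.* By (5.2) and the choice of $l$, it suffices to prove
$$\sum_{k\notin J}\nu_k=1-\tau-\nu_i-\nu_j>\tau\Theta.\tag{5.3}$$

Suppose that $\{i,j\}$ is not a loop of length two, so that $e=1-q_j$. On the facet $m_i=0$, the direction $\mathbf e_l$ is
$$E_l-E_j-\frac{E_{li}}{a_i}(E_i-E_j).$$
Since $E_{lj}=0$ and $E_{li}\le1$, its $j$-th entry is at most $-a_j+(a_j-1)/2\le-\frac32$. As $0\le m_j\le1/q_j$, we get $h\le2/(3q_j)$. Thus
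$$\Theta\le\frac{2(2-q_j)}{3(1-q_j)} .$$
Admissibility gives
$$\nu_i\le\frac12-\frac\tau{1-q_j},\qquad \nu_j\le\frac12\Bigl(1-\frac\tau{q_j}-\nu_i\Bigr).$$
Therefore
$$1-\tau-\nu_i-\nu_j\ge\frac14-\tau+\frac\tau{2q_j(1-q_j)}\ge\frac\tau{2q_j(1-q_j)} .$$
This exceeds $\tau\Theta$ as soon as $4q_j(2-q_j)<3$, which holds because $q_j<\frac12$.

Finally, suppose that $\{i,j\}$ is a loop of length two. The function $q_im_i+q_jm_j$ is well defined on $Q_1$ and takes values in $[0,1]$. It changes at unit rate in the direction $\mathbf e_l$, so $h\le1$. Also $e\ge\frac12$ by Lemma 4.3, and hence $\Theta\le\frac32$. On the other hand $\nu_i+\nu_j\le1-\tau/q_j$ and $q_j<\frac13$. So the left side of (5.3) exceeds $2\tau$. ∎

**Proof of Theorems A and B:** Necessity in Theorem A, and the upper bound in Theorem B, follow from Proposition 3.4 and Theorem 2.1.

For the converse, take an admissible pair with $\tau>0$. By Lemmas 2.3 and 2.4 we may assume that $\tau\le\frac14$ and that $f$ is reduced. Let $v$ be a $G$-invariant divisorial valuation. Combining (3.3) with Propositions 4.1 and 4.4 gives
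$$A(v)-n\tau S(v)\ge\frac{\theta(v)}{25}+\Bigl[\sum_k\nu_k\gamma_k-n\tau\bigl(S(v_\gamma)-S_0(\gamma)\bigr)\Bigr].$$
The bracket is nonnegative by Proposition 5.1. So Theorem 2.1(3) gives $\min\{\delta,1\}\ge\tau/\kappa$, which proves Theorem B.

If the solution in Theorem A is positive, take $\tau=\kappa$. The bracket is then positive when $\gamma\ne0$, while $\theta(v)>0$ when $\gamma=0$. Thus $\beta(v)>0$ for every $G$-invariant $v$. By Theorem 2.1, $L_f$ is Sasakian-Einstein. ∎

## 6. Some Rational Homology 7-Spheres

Put $b_i=1-I/(nw_i)$. The following test is often enough.

**Corollary 6.1:** *Assume $(*)$ and $I>0$. Suppose that every $b_i>0$, and that $a_ib_{i^+}>b_i$ whenever $i^+$ is defined. Then $L_f$ is Sasakian-Einstein.*

**Proof:** The recursion $\nu_{i^+}=(b_{i^+}-\nu_i)/a_{i^+}$ maps $[0,b_i/a_i]$ into $(0,b_{i^+}/a_{i^+}]$. For a chain, positivity follows by induction. For a loop, the composite map has a fixed point in the given interval, and this is the unique solution. ∎

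In particular, if $a_i\ge a$ whenever $i^+$ is defined, then under $(*)$ the condition $0<I\le(1-\frac1a)nw_{\min}$ suffices. So the Lichnerowicz bound becomes sharp as the exponents grow.

Now let $f=z_0^{a_0}z_1+\cdots+z_4^{a_4}z_0$. If the weights for the degree $d=a_0\cdots a_4+1$ have no common factor, then $L_f$ is a 2-connected rational homology 7-sphere with $H_3=\mathbb Z_d$ [HM, Theorem 1.3].

**Corollary 6.2:**

1. *For $k\ge2$, the loop with exponents $(2,k,2,2k,2k)$ has a Sasakian-Einstein link. If $k\not\equiv2\pmod3$, the link is a rational homology sphere with $H_3=\mathbb Z_{16k^3+1}$.*
2. *For $k\ge12$, the link of the loop with exponents $(2,k,2,k,k)$ is not Sasakian-Einstein, although $0<I<4w_{\min}$. If $k\not\equiv2\pmod{11}$, it is a rational homology sphere with $H_3=\mathbb Z_{4k^3+1}$.*

**Proof:** In both cases $3w_{\min}<d$.

(1) Here $d=16k^3+1$, $I=12k^2+3k$, and
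$$\mathbf w=(8k^3-4k^2-2k+1,\ 8k^2+4k-1,\ 8k^3-4k^2+k+1,\ 8k^2-2k-1,\ 4k^2+2k+1).$$
The first four weights are at least $I/2$, and $w_4>I/3$. So $b_0,\dots,b_3\ge\frac12$ and $b_4>\frac14$, and Corollary 6.1 applies. The greatest common divisor of the weights is $\gcd(d,w_4)=\gcd(3,k+1)$.

(2) Here $d=4k^3+1$, $I=5k^2+k$, and
$$\mathbf w=(2k^3-k^2-k+1,\ 2k^2+2k-1,\ 2k^3-2k^2+k+1,\ 4k^2-2k-1,\ 2k^2+k+1).$$
If all $\nu_i\ge0$, then $\nu_4<1/k$. For $k\ge12$ this gives $\nu_0>(b_0-1/k)/2>0.43$. But $b_1<0.42$, so $k\nu_1=b_1-\nu_0<0$, a contradiction. The greatest common divisor of the weights is $\gcd(k-2,11)$. ∎

**Table:** Links of loops in five variables, with $H_3=\mathbb Z_d$

| Exponents | $\mathbf w$ | $d$ | $I$ | Sasakian-Einstein |
|---|---|---|---|---|
| (6,2,5,5,6) | (175,751,299,306,271) | 1801 | 1 | yes |
| (2,3,2,6,6) | (175,83,184,65,43) | 433 | 117 | yes |
| (2,4,2,8,8) | (441,143,453,119,73) | 1025 | 204 | yes |
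| (2,7,2,7,7) | (631,111,596,181,106) | 1373 | 252 | yes |
| (2,8,2,8,8) | (953,143,905,239,137) | 2049 | 328 | no |

The first entry appears in [BGN]. The others lie far outside the range of the Johnson-Kollár estimate. The last two are separated only by the sign of $\nu_1$, which is about $0.0013$ and $-0.0009$ respectively.

**Remarks 6.3:**

1. For $x^2+y^2+z^p+zw^q$ the criterion reads $3(p-1)>p+q-1$ and $2pq+1>p^2+q$. This agrees with [CS].
2. A negative answer concerns the natural Sasakian structure of the link. It does not exclude other Einstein metrics on the same smooth manifold.
3. We expect Theorem A to hold without $(*)$. For cubic loops of length at least four in very many variables, the estimate of Proposition 4.4 is too weak to prove this.

## Appendix

Here we prove the facts about convex bodies used above. Throughout, $r\ge2$.

Suppose that convex bodies containing the origin lie in complementary coordinate subspaces. Then the $\operatorname{Vol}$ of their convex hull is the product of their $\operatorname{Vol}$'s. For two bodies this is a beta integral, and the general case follows by induction.

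**Lemma A.1:** *Let $P\subset\{x_k\ge0\}\subset\mathbb R^r$ be a convex body whose face $P_0=P\cap\{x_k=0\}$ has dimension $r-1$. Then its barycenter satisfies*
$$\bar x_k\le\frac{\operatorname{Vol}P}{(r+1)\operatorname{Vol}P_0}.$$

**Proof:** The cone with base $P_0$ and the same volume as $P$ has height $H=\operatorname{Vol}P/\operatorname{Vol}P_0$. Its barycenter is at height $H/(r+1)$.

By the Brunn-Minkowski inequality, the $(r-1)$-st root of the area of the slice $P\cap\{x_k=s\}$ is concave in $s$ on its support. For the cone it is linear, with the same value at $s=0$. Since the volumes agree, the slices of $P$ are first at least as large as those of the cone, and afterwards at most as large. So the first moment of $P$ is at most that of the cone. ∎

**Lemma A.2:** *Let $Q_1\subset Q\subset Q_1+\mathbb R_{\ge0}\mathbf e_l$ be convex bodies in $\mathbb R^r$, where $Q_1$ is a simplex and $\operatorname{vol}Q_1=e\operatorname{vol}Q$. Let the graph of $\varphi$ be their common lower boundary. Let $h$ be the longest chord of $Q_1$ in the direction $\mathbf e_l$. Then*
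$$\frac1{\operatorname{vol}Q}\Bigl(\int_Q(x_l-\varphi)-\int_{Q_1}(x_l-\varphi)\Bigr)\le\frac h{r+1}\Bigl(\frac1e-e\Bigr).$$

**Proof:** Slide all chords in the direction $\mathbf e_l$ down to $x_l=0$. Chord length is a concave function, so we obtain convex bodies $Q'$ and $Q_1'$. They have a common base $P_0$.

The set $Q_1\cap(Q_1-s\mathbf e_l)$ is a homothetic copy of $Q_1$ with ratio $1-s/h$. So the slices of $Q_1'$ have the same areas as those of a cone of height $h$. Hence
$$\operatorname{Vol}Q_1=h\operatorname{Vol}P_0,\qquad\int_{Q_1}(x_l-\varphi)=\frac{he}{r+1}\operatorname{vol}Q .$$
Lemma A.1 applied to $Q'$ bounds $\int_Q(x_l-\varphi)$ by $\dfrac h{e(r+1)}\operatorname{vol}Q$. ∎
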